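# Separation properties from vectors of least norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krajczok and Skalski proved two separation theorems: one for positive-definite functions on discrete quantum groups, and one for the von Neumann algebras of compact quantum groups of Kac type. We give each a short direct proof, by taking the vector of least norm in the closed convex hull of an orbit. The proof of the second theorem uses no quantum group theory and no matrix amplifications, and it applies to every tracial von Neumann algebra. A separate elementary argument extends it to all von Neumann algebras, answering the two questions on ε-separation that close their paper.

## 1. Known results and what is new

Inner products are linear in the second variable, and UCP means unital completely positive. A von Neumann algebra $M\subset B(H)$ is *injective* if there is a UCP projection of $B(H)$ onto $M$. This does not depend on the representation.

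Let $0<\varepsilon<1$. Following [KS], $M$ has the *matrix $\varepsilon$-separation property* if, for every net $(\Phi_i)$ of normal finite-rank UCP maps on $M$, there are a Hilbert space $L$ and norm-one elements $x\in M\bar\otimes B(L)$, $\omega\in (M\bar\otimes B(L))_*$ with
$$\limsup_i\,\bigl|\omega\bigl(x-(\Phi_i\otimes\mathrm{id})(x)\bigr)\bigr|>\varepsilon .$$
If one can always take $L=\mathbb C$, then $M$ has the *$\varepsilon$-separation property*.

The main results of [KS] are the following.

**Theorem A.** *Let $\mathbb G$ be a discrete quantum group, let $p_\alpha$ be the minimal central projections of $c_0(\mathbb G)$, and let $\varepsilon>0$. Let $(f_i)$ be a net of normalised positive-definite functions such that, for each $\alpha$, eventually $p_\alpha f_i\ge\varepsilon p_\alpha$. If the $f_i$ are finitely supported, then $\mathbb G$ is amenable. If they vanish at infinity, then $\mathbb G$ has the Haagerup property.*

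**Theorem B.** *Let $\mathbb G$ be a compact quantum group of Kac type and $0<\varepsilon<1$. Then $L^\infty(\mathbb G)$ has the matrix $\varepsilon$-separation property if and only if it is not injective.*

For classical groups, the amenable case of Theorem A goes back to Derighetti [De]. In Theorem B, [KS] can drop the word "matrix" when all irreducible representations have dimension at most $N$ and $\varepsilon<1/N$. This covers group von Neumann algebras, which is their Corollary C.

The proofs in [KS] are the only ones I know in the literature. Theorem A is derived there from the quantum Godement mean of [DSV]. For Theorem B, the maps $\Phi_i$ are averaged to multipliers, approximated by finitely supported multipliers, averaged again to central ones, and symmetrised. Then Theorem A and Ruan's characterisation of injectivity [Ru] are applied.

**What is new.**

1. Section 2 proves Theorem B and Corollary C without any of these steps. The proof gives the stronger, non-matrix property for every $\varepsilon<1$ and every non-injective algebra with a faithful normal tracial state.
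2. Section 3 proves Theorem A, and its locally compact form [KS, Theorem 3.5], without constructing a mean.
3. Section 4 proves that, for every von Neumann algebra and every $\varepsilon\in(0,1)$, both separation properties are equivalent to non-injectivity. This answers [KS, Questions 4.9 and 4.10].

Section 5 recovers the Haagerup counterpart of Theorem B. Sections 4 and 5 are not needed for Theorems A and B.

**Sources of the ideas.** Lemma 1 is the classical least-norm argument of Alaoglu and Birkhoff [AB], which also underlies Godement's mean. Its use to find central vectors in bimodules is standard; see [Po]. Obtaining a conditional expectation by extending from $M\otimes M'$ to $B(H)\otimes M'$ comes from the work of Lance and Effros–Lance [EL]. The averaging over families with $\sum a_j^*a_j=1$ in Section 4 is borrowed from Christensen and Sinclair [CS]. Bhat and Sumesh [BS] prove a related result on central vectors under a hypothesis on the Bures distance.

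The matrix statement could also be deduced from the much deeper theorem of Christensen–Sinclair and Pisier on completely bounded projections [CS, Pi]. We do not use that theorem, nor any result of [KS].

## 2. Proof of Theorem B

**Lemma 1.** *Let $\mathcal S$ be a nonempty semigroup of linear contractions on a Hilbert space, and let $\xi$ be a vector. The closed convex hull of $\mathcal S\xi$ contains a vector fixed by $\mathcal S$.*

*Proof.* The hull is $\mathcal S$-invariant and has a unique vector $\eta$ of least norm. Since $\|s\eta\|\le\|\eta\|$, we get $s\eta=\eta$ for all $s\in\mathcal S$. ∎

For any von Neumann algebra $M$,
$$\varepsilon\text{-separation}\ \Longrightarrow\ \text{matrix }\varepsilon\text{-separation}\ \Longrightarrow\ \text{non-injectivity}.\tag{1}$$
The first implication is trivial. For the second we use, as [KS] do, the standard fact that an injective algebra has normal finite-rank UCP maps $\Phi_i\to\mathrm{id}$ point-ultraweakly ([Co]; see [BO, Chapter 9]). Then $(\Phi_i\otimes \mathrm{id})(x)\to x$ against product functionals, and hence ultraweakly by boundedness. This is our only use of Connes' theorem.

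The content of Theorem B is the converse. Suppose that $M$ fails the $\varepsilon$-separation property, and take a net witnessing the failure. Passing to a subnet by ultraweak compactness of the unit ball, we obtain:

> $(*)$ There are finite-rank UCP maps $\Phi_i:M\to M$ converging point-ultraweakly to a map $\Phi$ with $\|\Phi-\mathrm{id}\|\le\varepsilon<1$.

So the three conditions in (1) are equivalent whenever $(*)$ implies injectivity. The Haar state of a compact quantum group of Kac type is a faithful normal trace on $L^\infty(\mathbb G)$. The next theorem therefore proves Theorem B and Corollary C.

**Theorem 2.** *If $M$ has a faithful normal tracial state $\tau$ and satisfies $(*)$, then $M$ is injective.*

*Proof.* Let $H=L^2(M,\tau)$, with its left and right $M$-actions. Define
$$\omega_i(x\otimes y^{\rm op})=\tau(\Phi_i(x)y).$$
Since $\Phi_i$ has finite rank, $\omega_i$ is a finite sum of products of bounded functionals, so it is bounded on $M\otimes_{\min}M^{\rm op}$. It is a state, because it is unital and for $t=\sum_j x_j\otimes y_j^{\rm op}$ we have
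$$\omega_i(t^*t)=\sum_{j,k}\tau\bigl(y_j^*\Phi_i(x_j^*x_k)y_k\bigr)\ge0.\tag{2}$$

Extend the state $\lim_i\omega_i$ to a state on $B(H)\otimes_{\min}M^{\rm op}$. The GNS space $K$ carries a left action of $B(H)$ and a commuting right action of $M$. Its cyclic vector $\xi$ satisfies
$$\langle\xi,x\xi y\rangle=\tau(\Phi(x)y)\qquad(x,y\in M).$$
Apply Lemma 1 to the group of operators $\zeta\mapsto u\zeta u^*$, with $u\in M$ unitary. It gives $\eta\in\overline{\rm conv}\{u\xi u^*\}$ such that $x\eta=\eta x$ for all $x\in M$.

Fix $y\in M$. Since $\|\Phi(u)u^*-1\|\le\varepsilon$, every vector $\zeta=u\xi u^*$ satisfies
$$\|\zeta y\|=\|y\|_2,\qquad \operatorname{Re}\langle\xi y,\zeta y\rangle=\operatorname{Re}\tau\bigl(y^*\Phi(u)u^*y\bigr)\ge(1-\varepsilon)\|y\|_2^2 .$$
Passing to the closed convex hull and using Cauchy–Schwarz gives
$$(1-\varepsilon)\|y\|_2\le\|\eta y\|\le\|y\|_2 .$$

Thus $y\mapsto\eta y$ extends to a bounded $M$-bimodule map $W:H\to K$ which is bounded below. Its polar part $U=W(W^*W)^{-1/2}$ is an isometric bimodule map. The map $E(T)=U^*TU$ on $B(H)$ is UCP and fixes $M$ pointwise. Its values commute with the right action on $H$, so they lie in $M$. ∎

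## 3. Proof of Theorem A

Let $\mathbb G$ be a locally compact quantum group and put $A=C_0^u(\widehat{\mathbb G})$. We use only the basic properties of the universal representation $\mathbb W\in \mathrm M(C_0(\mathbb G)\otimes A)$ from [Ku]. It is unitary, it satisfies $(\Delta\otimes\mathrm{id})\mathbb W=\mathbb W_{13}\mathbb W_{23}$, and the elements
$$\lambda(\nu)=(\nu\otimes\mathrm{id})(\mathbb W^*),\qquad\nu\in L^1(\mathbb G),$$
form a dense subspace of $A$. In particular $\lambda(\nu)\lambda(\nu')=\lambda((\nu'\otimes\nu)\circ\Delta)$. Hence the elements $\lambda(\nu)$ with $\nu$ a normal state form a semigroup of contractions.

The trivial representation is the character $e$ of $A$ given by $e(\lambda(\nu))=\nu(1)$. A normalised positive-definite function is an element $f=(\mathrm{id}\otimes\mu)(\mathbb W^*)$ with $\mu$ a state of $A$. Thus $\nu(f)=\mu(\lambda(\nu))$.

**Proposition 3.** *Let $(f_i)$ be a net of normalised positive-definite functions whose states $\mu_i$ vanish on a closed two-sided ideal $J\subset A$. Suppose that, for some $\delta>0$,*
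$$\liminf_i\operatorname{Re}\nu(f_i)\ge\delta\quad\text{for a norm-dense set of normal states }\nu .\tag{3}$$
*Then $e$ vanishes on $J$.*

*Proof.* Let $\mu$ be a weak\* cluster point of $(\mu_i)$, with GNS representation $\pi$ and cyclic vector $\xi$. Then $\pi(J)=0$. By (3) and continuity, $\operatorname{Re}\langle\xi,\pi(\lambda(\nu))\xi\rangle\ge\delta$ for every normal state $\nu$.

Lemma 1 gives a vector $\eta$ fixed by all these operators $\pi(\lambda(\nu))$, with $\operatorname{Re}\langle\xi,\eta\rangle\ge\delta$. So $\eta\ne0$. By linearity and density, $\pi(a)\eta=e(a)\eta$ for all $a\in A$. Hence $e(J)=0$. ∎

It remains to unwind the definitions. Let $\mathbb G$ be discrete. Then $\mathbb W^*=\bigoplus_\alpha u^\alpha$, where the $u^\alpha\in M_{n_\alpha}(A)$ are the irreducible representations of $\widehat{\mathbb G}$. The blocks of $f$ are $f^\alpha=(\mathrm{id}\otimes\mu)(u^\alpha)$. The entries of the $u^\alpha$ span the dense $*$-subalgebra $\mathrm{Pol}(\widehat{\mathbb G})$ of $A$. Let $h$ be the Haar state; see [NT] for this material.

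*Proof of Theorem A.* The hypothesis gives (3) with $\delta=\varepsilon$, using the states supported on finitely many blocks. We use nothing about the net beyond (3).

*Finitely supported case.* Each $\mu_i$ vanishes on the entries of all but finitely many $u^\alpha$. By the orthogonality relations, $\mu_i=h(b_i^*\,\cdot\,)$ for some $b_i\in\mathrm{Pol}(\widehat{\mathbb G})$. So $\mu_i$ vanishes on the kernel $J$ of the reducing map $A\to C(\widehat{\mathbb G})$. By Proposition 3, $e$ factors through $C(\widehat{\mathbb G})$. This is coamenability of $\widehat{\mathbb G}$, which implies amenability of $\mathbb G$ [BT].

*Case of functions vanishing at infinity.* The Haagerup property means that the trivial representation is weakly contained in a *mixing* representation, that is, one whose coefficients all lie in $c_0(\mathbb G)$ [DFSW]. Let $\pi$ be the direct sum of the GNS representations of the $\mu_i$. By Proposition 3 with $J=\ker\pi$, it weakly contains $e$.

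That $\pi$ is mixing is a standard fact from [DFSW], whose proof we recall. By linearity and density it suffices to consider the coefficients
$$\alpha\mapsto[\mu_i(x\,u^\alpha_{kl}\,y)]_{k,l},$$
where $x$ and $y$ are entries of some $u^\beta$ and $u^\gamma$. This matrix is a block of $(\mathrm{id}\otimes\mu_i)(u^{\beta\otimes\alpha\otimes\gamma})$. Its norm is therefore at most $\max\{\|f_i^\sigma\|:\sigma\subset\beta\otimes\alpha\otimes\gamma\}$. By Frobenius reciprocity, each irreducible $\sigma$ occurs here for only finitely many $\alpha$. Since $f_i\in c_0(\mathbb G)$, the norm tends to $0$ as $\alpha\to\infty$. ∎

**The locally compact version.** In [KS, Theorem 3.5], $\mathbb G$ is arbitrary and the normalised positive-definite functions $f_i$ are coefficients of representations weakly contained in a given family $S$. Thus the $\mu_i$ vanish on the common kernel $J\subset A$ of $S$. The hypothesis is that eventually $a^*f_ia\ge\varepsilon a^*a$, for each $a$ in a strictly dense subspace $\mathcal D\subset C_b(\mathbb G)$.

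This gives the inequality in (3) for the vector states of unit vectors of the form $a\zeta$, with $a\in\mathcal D$ and $\zeta\in L^2(\mathbb G)$. Such vectors are dense in the unit sphere, since $1$ is in the strict closure of $\mathcal D$ and $C_0(\mathbb G)$ acts nondegenerately. Every normal state is a vector state on $L^2(\mathbb G)$, so (3) holds.

By Proposition 3, $S$ weakly contains the trivial representation. So the coefficient space $B_S(\mathbb G)$ contains $1$, where the Godement mean equals $1$. This is the conclusion of that theorem.

## 4. All von Neumann algebras

**Theorem 4.** *For every von Neumann algebra $M$ and every $\varepsilon\in(0,1)$, the three conditions in (1) are equivalent.*

*Proof.* We show that $(*)$ implies injectivity.

Condition $(*)$ passes to a nonzero central summand $zM$: fix a state $\varphi$ of $zM$ and use the maps $x\mapsto z\Phi_i\bigl(x+\varphi(x)(1-z)\bigr)$. Every von Neumann algebra is a direct product of algebras that are properly infinite or have a faithful normal tracial state, and products of injective algebras are injective. By Theorem 2, we may therefore assume that $M\subset B(H)$ is properly infinite.

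**Step 1: dilation.** Put $\theta_i(x\otimes y)=\Phi_i(x)y$ for $x\in M$ and $y\in M'$. Writing $\Phi_i=\sum_k\varphi_k(\cdot)b_k$ as a finite sum, we get $\theta_i=\sum_k b_k(\varphi_k\otimes\mathrm{id})(\cdot)$. So $\theta_i$ is bounded on $M\otimes_{\min}M'$. It is UCP: for $t_l=\sum_jx_{lj}\otimes y_{lj}$ and $\zeta_l\in H$,
$$\sum_{l,m}\langle\zeta_l,\theta_i(t_l^*t_m)\zeta_m\rangle=\sum_{l,j,m,k}\langle y_{lj}\zeta_l,\Phi_i(x_{lj}^*x_{mk})\,y_{mk}\zeta_m\rangle\ge0 .$$

Extend the UCP map $\lim_i\theta_i$ to $B(H)\otimes_{\min}M'$ by Arveson's theorem, and apply Stinespring's theorem. We obtain commuting unital representations $\pi$ of $B(H)$ and $\rho$ of $M'$ on a Hilbert space $K$, and an isometry $V:H\to K$, with
$$V^*\pi(x)V=\Phi(x)\quad(x\in M),\qquad V^*\rho(y)V=y\quad(y\in M').$$
Expanding $(\rho(y)V-Vy)^*(\rho(y)V-Vy)$ gives $0$. So $V$ belongs to the ultraweakly closed space
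$$X=\{W\in B(H,K):\rho(y)W=Wy\text{ for all }y\in M'\}.$$
Note that $\pi(B(H))XM\subset X$ and $X^*X\subset M$.

It suffices to find $W\in X$ such that
$$\pi(x)W=Wx\quad(x\in M),\qquad\|V^*W-1\|\le\varepsilon.\tag{4}$$
Indeed, such a $W$ is bounded below, and $W^*W$ is central in $M$. With $U=W(W^*W)^{-1/2}$, the map $T\mapsto U^*\pi(T)U$ is then a UCP projection onto $M$.

**Step 2: an invariant compact convex set.** Call a possibly infinite family $a=(a_j)$ in $M$ a *partition* if $\sum_ja_j^*a_j=1$ strongly. The column $R=(a_j)$ is then an isometry, and the column $Q=(\pi(a_j))$ is a contraction. Define
$$\mathrm{Av}_a(W)=Q^*(W\otimes1)R=\sum_j\pi(a_j)^*Wa_j .$$
This is an ultraweakly continuous linear contraction of $X$. Since $QQ^*\le1$,
$$\mathrm{Av}_a(W)^*\mathrm{Av}_a(W)\le\sum_ja_j^*W^*Wa_j.\tag{5}$$
Moreover $\mathrm{Av}_a\mathrm{Av}_b=\mathrm{Av}_c$ for the partition $c=(b_ka_j)_{j,k}$. Hence
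$$C=\{W\in X:\ \|W\|\le1,\ \ \|V^*\mathrm{Av}_a(W)-1\|\le\varepsilon\text{ for all partitions }a\}$$
is ultraweakly compact, convex, and invariant under every $\mathrm{Av}_a$.

We claim that $C\neq\emptyset$. Since $M$ is properly infinite, it contains isometries $s_1,s_2,\dots$ with orthogonal ranges. Put $V_n=\pi(s_n)^*Vs_n$, and let $V_\infty$ be the ultraweak limit of $V_n$ along a free ultrafilter.

Suppose that $\sum_{j=1}^ma_j^*a_j\le1$, and let $n_1,\dots,n_m$ be distinct. For any signs, the element $v=\sum_j\pm s_{n_j}a_j$ satisfies $v^*v=\sum_ja_j^*a_j\le 1$. Therefore
$$\|V^*\pi(v)^*Vv-v^*v\|=\|(\Phi(v^*)-v^*)v\|\le\varepsilon .$$
Averaging over the signs removes the cross terms and gives
$$\Bigl\|V^*\sum_{j=1}^m\pi(a_j)^*V_{n_j}a_j-\sum_{j=1}^ma_j^*a_j\Bigr\|\le\varepsilon .$$
Let $n_1,\dots,n_m$ tend to infinity along the ultrafilter, one at a time. The inequality persists with every $V_{n_j}$ replaced by $V_\infty$. Applying this to the finite subfamilies of a partition and passing to the limit shows that $V_\infty\in C$.

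**Step 3: a fixed point.** For central $z\in M$ with $0\le z\le1$, put
$$C_z=\{W\in C:W^*W\le z\}.$$
This set is compact, since the condition reads $\|W\zeta\|\le\|z^{1/2}\zeta\|$ for all $\zeta\in H$. We have $C_1=C\ne\emptyset$, and $C_{\inf z_k}=\bigcap_kC_{z_k}$ for every chain $(z_k)$. By compactness and Zorn's lemma, there is a minimal $z$ with $C_z\neq\emptyset$.

We show that $C_z$ is a single point. Otherwise it contains two points $W\pm D$ with $D\ne0$. Then $W\in C$ and $W^*W+D^*D\le z$. Choose $\delta>0$ and a nonzero projection $p\in M$ with $D^*D\ge\delta p$, and let $q$ be the central support of $p$.

Take a maximal family of nonzero partial isometries $v_j\in M$ with $v_jv_j^*\le p$ and with mutually orthogonal initial projections. Then $\sum_jv_j^*v_j=q$. Indeed, a nonzero remainder $r\le q$ would satisfy $pMr\ne0$, and polar decomposition would enlarge the family.

Adjoining $1-q$ to $(v_j)$ gives a partition $a$ with $\sum_ja_j^*pa_j=q$. By (5),
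$$\mathrm{Av}_a(W)^*\mathrm{Av}_a(W)\le\sum_ja_j^*(z-\delta p)a_j=z-\delta q .$$
So $z-\delta q\ge0$ and $C_{z-\delta q}\neq\emptyset$, contradicting minimality.

Thus $C_z=\{W\}$ for some $W$. Each unitary $u\in M$ is a one-element partition, and $\mathrm{Av}_u$ preserves $C_z$ by (5). Hence $\pi(u)^*Wu=W$. The partition $(1)$ gives $\|V^*W-1\|\le\varepsilon$. This proves (4). ∎

## 5. The Haagerup counterpart of Theorem B

For completeness we recover [KS, Theorem 4.8]. The passage from maps to positive-definite functions is Haagerup's averaging trick, as in [DFSW, KS]. One averaging suffices, because (3) involves only real parts.

**Corollary 5.** *Let $\mathbb G$ be a unimodular discrete quantum group, $M=L^\infty(\widehat{\mathbb G})$ and $0<\varepsilon<1$. Let $(\Phi_i)$ be normal $h$-preserving UCP maps on $M$ which induce compact operators $T_i$ on $L^2(M,h)$. Suppose that*
$$\limsup_i|\omega(x-(\mathrm{id}\otimes\Phi_i)(x))|\le\varepsilon$$
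*for all $n$ and all norm-one $x\in M_n\otimes M$ and $\omega\in(M_n\otimes M)_*$. Then $\mathbb G$ has the Haagerup property.*

*Proof.* Since $\widehat{\mathbb G}$ is of Kac type, its antipode $u^\alpha_{kl}\mapsto (u^{\alpha}_{lk})^*$ is a $*$-anti-automorphism. Combining it with the coproduct gives a unital $*$-homomorphism
$$\mathrm{Pol}(\widehat{\mathbb G})\to M\odot M^{\rm op},\qquad u^\alpha_{kl}\mapsto\sum_mu^\alpha_{km}\otimes\bigl((u^{\alpha}_{lm})^*\bigr)^{\rm op}.$$
Compose it with $x\otimes y^{\rm op}\mapsto h(\Phi_i(x)y)$, which is positive by (2). The result is a state of $\mathrm{Pol}(\widehat{\mathbb G})$, and every such state extends to $A$ (see [DFSW]). Its positive-definite function has blocks
$$f_i^\alpha=(\mathrm{id}\otimes h)\bigl((\mathrm{id}\otimes\Phi_i)(u^\alpha)\,(u^{\alpha})^*\bigr).$$

For a state $\nu$ on $M_{n_\alpha}$, apply the hypothesis to $x=u^\alpha$ and $\omega=(\nu\otimes h)(\,\cdot\,(u^{\alpha})^*)$. This gives $\limsup_i|1-\nu(f_i^\alpha)|\le\varepsilon$. Taking convex combinations, we obtain (3) with $\delta=1-\varepsilon$.

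Next, for unit vectors $a,b\in\mathbb C^{n_\alpha}$,
$$\langle a,f_i^\alpha b\rangle=\sum_{m=1}^{n_\alpha}h(\Phi_i(x_m)y_m^*),\qquad x_m=\sum_k\bar a_ku^\alpha_{km},\quad y_m=\sum_l\bar b_lu^\alpha_{lm}.$$
The orthogonality relations give $\|x_m\|_2=\|y_m\|_2=n_\alpha^{-1/2}$. Hence $\|f_i^\alpha\|\le\|T_iP_\alpha\|$, where $P_\alpha$ is the projection onto the span of the entries of $u^\alpha$. The $P_\alpha$ are mutually orthogonal and $T_i$ is compact, so $f_i\in c_0(\mathbb G)$. The proof of Theorem A now applies. ∎
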